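\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\let\al=\alpha
\let\om=\omega
\let\pa=\partial
\let\ep=\epsilon
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Inviscid damping by a scaling vector field]{Inviscid damping for non-monotone shear flows by a scaling vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Wei, Zhang and Zhao on the 2-D Euler equations linearized around a shear flow with stationary streamlines: linear damping, vorticity depletion, and the decay rates $t^{-1}$ and $t^{-2}$ for the velocity, in the original norms. The rates come from one scaling vector field and Hardy's inequality, and no formula for the resolvent is needed. We also show that the $H^1_y$ regularity of the scattering profile costs exactly half a derivative in $x$, which corrects one clause of the original statement.
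\end{abstract}

\maketitle

\section{Introduction}

The motion of an ideal fluid in the channel $\T\times[-1,1]$, $\T=\R/2\pi\mathbb Z$, is governed by the Euler equations
\[
\pa_tV+V\cdot\nabla V+\nabla p=0,\qquad \nabla\cdot V=0,\qquad V^2|_{y=\pm1}=0 .
\]
Every shear flow $(u(y),0)$ is a stationary solution. Linearizing the vorticity equation at it gives
\begin{equation}\label{eq:lin}
\pa_t\om+\cL\om=0,\qquad \om|_{t=0}=\om_0,\qquad \cL=u\pa_x+u''\pa_x(-\Delta)^{-1}.
\end{equation}
From now on $\om$, $\psi=(-\Delta)^{-1}\om$ and $V=(\pa_y\psi,-\pa_x\psi)$ refer to the perturbation. On the Fourier mode $\al\ne0$ in $x$, the operator $\cL$ acts as $i\al L_\al$, where
\[
L_\al=u+u''(\al^2-\pa_y^2)^{-1}\quad\text{on }L^2(I),\qquad I=(-1,1),
\]
with Dirichlet conditions in the inverse.

That $V$ can decay without viscosity was noticed by Orr \cite{Orr} for the Couette flow; the nonlinear counterpart is due to Bedrossian and Masmoudi \cite{BMas}. For monotone flows the linear decay was predicted by Case \cite{Case}, and proved by Zillinger \cite{Zill} under a smallness condition and by Wei, Zhang and Zhao \cite{WZZ1} in general. Shorter proofs followed. Jia \cite{Jia} studied the singularities of the spectral density. Grenier, Nguyen, Rousset and Soffer \cite{GNRS} used a conjugate operator. Wei, Zhang and Zhu \cite{WZZhu} combined a space-time estimate with the vector field $(u')^{-1}\pa_y+i\al t$.

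This vector field is singular where $u'=0$. Bouchet and Morita \cite{BM} predicted that the decay rates nevertheless persist, because the vorticity is depleted at such points. Wei, Zhang and Zhao \cite{WZZ} proved this for symmetric flows, through an explicit formula for the spectral density and a long analysis of the singular integrals in it. Ionescu, Iyer and Jia \cite{IIJ} removed the symmetry, for $H^4$ data and no discrete spectrum, by estimating a modified Green's function and two spectral derivatives of the resolvent. Bian and Grenier \cite{BG} gave another Green's function approach. On the torus, optimal pointwise bounds were obtained by Chen, Jia, Wei and Zhang \cite{CJWZ}, using an almost conserved quantity special to the Kolmogorov flow, and by Beekie, Chen and Jia \cite{BCJ}, using a parametrix.

Our purpose is to prove the results of \cite{WZZ} by energy estimates. Let $\cK$ be the class of real $u\in H^3(I)$ such that $u'(\pm1)\neq0$, and $u''\neq0$ wherever $u'=0$. As in \cite[Definition 5.1]{WZZ}, we call $c\in\Ran u$ an \emph{embedding eigenvalue} of $L_\al$ if some $0\ne\Psi\in H^1_0(I)$ satisfies
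\begin{equation}\label{eq:emb}
\int_I(\Psi'\varphi'+\al^2\Psi\varphi)\,dy+\mathrm{p.v.}\!\int_I\frac{u''\Psi\varphi}{u-c}\,dy
+i\pi\sum_{u(y)=c,\ u'(y)\neq0}\frac{(u''\Psi\varphi)(y)}{|u'(y)|}=0
\end{equation}
for all $\varphi\in H^1_0(I)$. We write $P_\al$ for the spectral projection of $L_\al$ onto its discrete spectrum. The operator $\mathcal R_\al$ of \cite{WZZ} is $L_\al$ conjugated by $\al^2-\pa_y^2$, so our spectral hypotheses are the same as theirs.

\begin{theorem}\label{thm:general}
Let $u\in\cK$ and $\al\ne0$, and suppose that $L_\al$ has no embedding eigenvalue. If $\widehat\om_0(\al,\cdot)\in L^2$ and $P_\al\widehat\om_0(\al,\cdot)=0$, then
\[
\|\widehat V(\cdot,\al,\cdot)\|_{L^2_tL^2_y}+\|\pa_t\widehat V(\cdot,\al,\cdot)\|_{L^2_tL^2_y}\le C_\al\|\widehat\om_0(\al,\cdot)\|_{L^2_y}.
\]
Consequently $\|\widehat V(t,\al,\cdot)\|_{L^2_y}\to0$ as $t\to\infty$.
\end{theorem}

The decay rates are proved under the condition
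\[
(\mathrm S)\qquad u\in C^4([-1,1]),\qquad yu'(y)>0\ \text{ for }y\ne0,\qquad u''(0)>0,\qquad u(-1)=u(1).
\]
It holds for all the even flows considered in \cite{WZZ}, among them the Poiseuille flow $u=y^2$. We use the norms $\|\om\|_{H^s_xH^k_y}^2=\sum_{\al\neq0}|\al|^{2s}\|\widehat\om(\al,\cdot)\|_{H^k(I)}^2$.

\begin{theorem}\label{thm:main}
Let $u$ satisfy $(\mathrm S)$, and suppose that no $L_\al$, $\al\neq0$, has an embedding eigenvalue. Let $\int_\T\om_0\,dx=0$ and $P_\al\widehat\om_0(\al,\cdot)=0$ for all $\al\ne0$. Then:
\begin{itemize}
\item[1.] $\|V(t)\|_{L^2}\le C\langle t\rangle^{-1}\|\om_0\|_{H^{-1/2}_xH^1_y}$;
\item[2.] $\|V^2(t)\|_{L^2}\le C\langle t\rangle^{-2}\|\om_0\|_{H^{1/2}_xH^2_y}$;
\item[3.] if $\om_0\in H^s_xL^2_y$ with $s\in\R$, there is $\om_\infty\in H^s_xL^2_y$ such that
\[
\|\om(t,x+tu(y),y)-\om_\infty\|_{H^s_xL^2_y}\to0\quad\text{as }t\to+\infty .
\]
If $\om_0\in H^s_xH^1_y$, then $\om_\infty\in H^{s-1/2}_xH^1_y$. If $\om_0\in H^s_xH^1_y\cap H^{s+1}_xL^2_y$, then $\om_\infty\in H^s_xH^1_y$.
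\end{itemize}
\end{theorem}

Some comments are in order.
\begin{itemize}
\item[1.] Theorems \ref{thm:general}, \ref{thm:main} and \ref{thm:dep} contain Theorems 1.1, 1.2 and 2.1 of \cite{WZZ}, except for one clause. Theorem 1.2(3) there, whose proof is omitted, also asserts that $\om_0\in H^{1/2}_xH^1_y$ implies $\om_\infty\in H^{1/2}_xH^1_y$. \emph{In the norms above this clause is false}, and part 3 is its sharp replacement; see Proposition \ref{prop:loss}. If the $H^1_y$ norm is read as $\|\pa_yf\|_{L^2}+|\al|\|f\|_{L^2}$, the clause is true and is included in part 3.
\item[2.] No result of the papers above is used. Besides basic spectral theory and Fourier analysis, we quote only the inequalities of Hardy and Heinz.
\item[3.] We do not recover the pointwise bounds of \cite{IIJ,CJWZ,BCJ}, or the case $u(-1)\ne u(1)$ covered by \cite{IIJ}.
\end{itemize}

\section{Vorticity depletion and the scattering profile}

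The following model guides the proof but is not used in it. For $u=y^2$ on the whole line, the Fourier transform in $y$ turns $L_\al$ into
\[
-\pa_\xi^2+\frac{2}{\al^2+\xi^2}.
\]
Without the nonlocal term one has the free Schr\"odinger operator on the line, whose local decay rate is $t^{-1/2}$. The nonlocal term is a repulsive potential with an inverse-square tail. Such potentials respect scaling and improve local decay; compare \cite{BPST}. In the variable $y$, this improvement is the depletion.

\begin{theorem}\label{thm:dep}
In the setting of Theorem \ref{thm:general}, let $\widehat\om_0(\al,\cdot)\in H^1$. Then $\widehat\om(t,\al,y_0)\to0$ as $t\to+\infty$, at every point $y_0$ with $u'(y_0)=0$.
\end{theorem}

In the model the depleted layer has width $1/|\al|$. Making a hole of that width in a constant function costs $|\al|^{1/2}$ in $H^1_y$. This loss does occur.

\begin{proposition}\label{prop:loss}
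For every $u$ as in Theorem \ref{thm:main}, there is an admissible datum $\om_0=\om_0(x)\in H^{1/2}_x$ whose profile $\om_\infty$ lies in no space $H^\sigma_xH^1_y$ with $\sigma>0$.
\end{proposition}

\section{Notation and main ideas of the proof}

We fix an integer $\al\ge1$ for which $L=L_\al$ has no embedding eigenvalue. \emph{Constants $C$ depend on $u$ only, not on $\al$.} Negative $\al$ and negative times follow by complex conjugation. We rename $\al t$ as $t$ and drop the hats, so that
\[
\om(t)=e^{-itL}f,\quad \psi=K\om,\qquad \Lambda=\al^2-\pa_y^2,\quad K=\Lambda^{-1},\quad L=u+u''K,\quad L^*=u+Ku''.
\]
Let $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ be the norm and inner product of $L^2(I)$, and put
\[
\|f\|_1^2=\|f'\|^2+\al^2\|f\|^2,\qquad
\|f\|_{-1}=\|Kf\|_1=\sup\big\{|\ip f\varphi|:\ \varphi\in H^1_0,\ \|\varphi\|_1\le1\big\}.
\]
Thus $\|\widehat V\|=\|\om\|_{-1}$ and $\|\widehat V^2\|=\al\|\psi\|$. The notation $L^2\cH^{\pm1}$ means $L^2$ in time with values in these norms, while $H^k$ carries its usual norm. We use without comment the bounds
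\[
\|f\|_{L^\infty}\le C\al^{-1/2}\|f\|_1,\qquad \|mf\|_{\pm1}\le C\|m\|_{H^1}\|f\|_{\pm1},
\]
\[
\|(Kf)'\|_1+\al\|f\|_{-1}+\al^2\|Kf\|\le C\|f\|.
\]
Functions of $t\ge0$ are extended by zero, and $\check v(c)=\int e^{ict}v(t)\,dt$.

The proof has three parts.

\smallskip\noindent{\bf A space-time estimate} (Sections \ref{sec:lap} and \ref{sec:st}). We bound $(L-c)^{-1}$ uniformly in $c$ and $\al$. The compactness and blow-up method is that of \cite{WZZ}. Adding to the norm a Hardy term, with the weight used in \cite{IIJ}, reduces it to one energy identity. Kato's duality \cite{Kato} then gives an estimate for the forced equation.

\smallskip\noindent{\bf A scaling vector field} (Section \ref{sec:vf}). If $u(0)=0$, the field
\[
\Gamma=\frac u{u'}\,\pa_y-t\pa_t
\]
is regular at $y=0$, and its commutators with the equation are admissible forcing terms. The scheme of a space-time estimate followed by commutation, and the use of the trace $\pa_y\psi(t,\pm1)$, come from the monotone case \cite{WZZhu}. Scaling fields are classical for wave and Schr\"odinger equations \cite{Kl,JMP}.

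\smallskip\noindent{\bf Division by $L$} (Section \ref{sec:decay}). Two applications of $\Gamma$ control $t^2\pa_t^2\om=-t^2L^2\om$, rather than $t^2\om$. We remove one factor $L$ from the datum and one from the test function. Although $0$ is an endpoint of the spectrum, Hardy's inequality allows this division for $H^2$ functions. This step fails for the passive transport equation, and it is here that depletion acts. The walls cost one more factor $L-u(\pm1)$, which is removed by the same lemma. This gives the rate $t^{-2}$, and interpolation gives $t^{-1}$.

\section{A uniform limiting absorption principle}\label{sec:lap}

Throughout this section and the next, $u\in\cK$.

\begin{proposition}\label{prop:lap}
There is $\ep_0>0$, depending only on $u$, such that $L-c$ is invertible for $0<\im c<\ep_0$. For such $c$ and $F\in H^1$, the function $W=(L-c)^{-1}F$ satisfies
\[
\|W\|_{-1}\le C\|F\|_1,\qquad |W(y_0)|\le C\min(d^{-3/4},d^{-1})\|F\|_1,
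\]
where $y_0$ is any critical point of $u$ and $d=|c-u(y_0)|$.
\end{proposition}

We need three lemmas. For real $c$, the symbol $1/(u-c-i0)$ stands for the principal value plus the point masses, as in \eqref{eq:emb}. For nonreal $c$ it is $1/(u-c)$.

\begin{lemma}\label{lem:si}
Let $J$ be a compact interval.
\begin{itemize}
\item[1.] Let $u'\ne0$ on $J\subset[-1,1]$, and let $F,\varphi\in H^1(I)$ with $F\varphi\in H^1_0(J)$. Then, uniformly in $\im c>0$,
\[
\Big|\int_J\frac{F\varphi}{u-c}\,dy\Big|\le C\al^{-1}\|F\|_1\|\varphi\|_1 .
\]
\item[2.] Let $w_n\to w$ in $C^2(J;\R)$, let $G_n\rightharpoonup G$ in $H^1_0(J)$, and let $c_n\to c$ with $\im c_n>0$. If $w'\neq0$ wherever $w=c$, then $\int_JG_n/(w_n-c_n)\to\int_JG/(w-c-i0)$.
\end{itemize}
\end{lemma}

\begin{proof}
1. In the variable $z=u(y)$ the integral is $\int G(z)(z-c)^{-1}dz$, with $G=F\varphi/|u'|\in H^1(\R)$ after extension by zero. Since $(z-c)^{-1}=i\int_0^\infty e^{-is(z-c)}ds$, it is bounded by the $L^1$ norm of the Fourier transform of $G$, hence by $C\|G\|_{L^2}^{1/2}\|G'\|_{L^2}^{1/2}$. Finally, $\al\|G\|_{L^2}+\|G'\|_{L^2}\le C\al^{-1/2}\|F\|_1\|\varphi\|_1$.

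2. By a partition of unity we may assume $w'\ne0$ on $J$. The integral equals $-\int(G_n/w_n')'\log(w_n-c_n)$. The first factor converges weakly in $L^2$. The second converges a.e.\ and is bounded in $L^4$, so it converges strongly in $L^2$. For real $c$ its limit is $\log|w-c|-i\pi1_{\{w<c\}}$. Integrate back by parts.
\end{proof}

\begin{lemma}\label{lem:model}
Let $\beta\ge0$, $\mu\in\R\setminus\{0\}$, $\im\zeta\ge0$ and $|\zeta|=|\mu|$. Suppose that $\Psi'$, $\beta\Psi$ and $\Psi/(1+|y|)$ belong to $L^2(\R)$, and that
\[
-\Psi''+\beta^2\Psi+\frac{2\mu}{\mu y^2-\zeta-i0}\Psi=0 .
\]
Then $\Psi=0$.
\end{lemma}

\begin{proof}
The hypotheses allow us to test with $\overline\Psi$, after truncation at infinity. If $\zeta\notin\R$, the imaginary part gives $\Psi=0$. If $\zeta=-\mu$, all terms are nonnegative and again $\Psi=0$.

If $\zeta=\mu$, the imaginary part gives $\Psi(\pm1)=0$. Hence $\Psi''=\beta^2\Psi+2\Psi/(y^2-1)$, which is in $L^2_{\rm loc}$ by Hardy's inequality, and $\Psi\in C^1$. Testing with $\overline\Psi1_{\{|y|>1\}}$ gives $\Psi=0$ for $|y|\ge1$. Then $\Psi'(1)=0$ and $|\Psi''(y)|\le C\sup_{[y,1]}|\Psi'|$ on $[0,1)$, so $\Psi=0$ there by Gronwall's lemma. The same holds on $(-1,0]$.
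\end{proof}

\begin{lemma}\label{lem:apriori}
Put $q=u''/(u-c)$ and $\varrho=|u'|+|u-c|^{1/2}$. There is $\ep_0>0$ such that
\[
\|\Psi\|_1+\|\Psi/\varrho\|\le C\|\Lambda\Psi+q\Psi\|_{-1}\qquad\text{for }0<\im c<\ep_0,\ \Psi\in H^1_0 .
\]
\end{lemma}

\begin{proof}
Otherwise there are admissible $\al_n$, numbers $c_n$ with $\im c_n\to0+$, and $\Psi_n\in H_0^1$ such that
\begin{equation}\label{eq:norm}
\|\Psi_n\|_1^2+\|\Psi_n/\varrho_n\|^2=1,\qquad \|\Lambda\Psi_n+q_n\Psi_n\|_{-1}\to0,
\end{equation}
where $\Lambda$ and the norms are taken with $\al=\al_n$. In particular
\begin{equation}\label{eq:energy}
\|\Psi_n\|_1^2+\int_Iq_n|\Psi_n|^2\,dy\to0 .
\end{equation}
If $|c_n|\to\infty$, then $q_n$ and $1/\varrho_n$ tend to $0$ uniformly, which is absurd. Passing to subsequences, we may assume that $c_n\to c\in\R$ and $\Psi_n\rightharpoonup\Psi$ in $H^1_0$. Let $w=u-c$, and let $Z$ be the finite set where $w=w'=0$. Near $y_0\in Z$, the weight $\varrho_n$ is comparable to $|y-y_0|+|c_n-c|^{1/2}$.

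\smallskip\noindent{\bf Step 1.} \emph{The weak limit vanishes.} This is clear if $\al_n\to\infty$, so let $\al_n=\al$. By Lemma \ref{lem:si}, \eqref{eq:emb} holds for all $\varphi\in H^1_0$ that vanish near $Z$.

Let $y_0\in Z$. By Fatou's lemma $\Psi/(y-y_0)\in L^2$, so $|\Psi|\le C|y-y_0|^{1/2}$. On either side of $y_0$, the function $\Xi=w\Psi'-w'\Psi=w^2(\Psi/w)'$ satisfies $\Xi'=\al^2w\Psi$ and $\Xi/w\in L^2$. Hence $\Xi(y_0\pm)=0$ and $\Xi=O(|y-y_0|^{7/2})$. So $(\Psi/w)'$ is integrable and $\Psi/w$ is bounded. Therefore $\Psi''$ is bounded on both sides and $\Psi'(y_0\pm)=0$, so the equation holds across $y_0$.

Thus \eqref{eq:emb} holds for all $\varphi\in H^1_0$. If $c\in\Ran u$, then $\Psi=0$ by hypothesis. If not, $\Psi=0$ follows from Howard's identity \cite{How}, obtained by taking $\varphi=\overline\Psi$:
\begin{equation}\label{eq:howard}
\int_Iw^2\big(|(\Psi/w)'|^2+\al^2|\Psi/w|^2\big)\,dy=0 .
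\end{equation}

\smallskip\noindent{\bf Step 2.} \emph{The blow-up limits vanish.} For $y_0\in Z$ put $\mu=u''(y_0)/2$, $\ell_n=|(c_n-c)/\mu|^{1/2}$ and
\[
\widetilde\Psi_n(y)=\ell_n^{-1/2}\Psi_n(y_0+\ell_ny),\quad w_n(y)=\ell_n^{-2}w(y_0+\ell_ny),\quad \zeta_n=\ell_n^{-2}(c_n-c),\quad \beta_n=\al_n\ell_n .
\]
Then $w_n\to\mu y^2$ in $H^3_{\rm loc}$ and $|\zeta_n|=|\mu|$. By \eqref{eq:norm}, the functions $\widetilde\Psi_n'$, $\beta_n\widetilde\Psi_n$ and $\widetilde\Psi_n/(1+|y|)$ are bounded in $L^2$. Take a subsequence along which $\zeta_n$ converges, $\beta_n$ converges in $[0,\infty]$, and $\widetilde\Psi_n$ converges weakly in $H^1_{\rm loc}$.

If $\beta_n\to\infty$, the weak limit is zero. Otherwise \eqref{eq:norm} gives
\[
-\widetilde\Psi_n''+\beta_n^2\widetilde\Psi_n+\frac{w_n''}{w_n-\zeta_n}\widetilde\Psi_n\to0\quad\text{in }H^{-1}_{\rm loc}.
\]
We pass to the limit by Lemma \ref{lem:si}, and the weak limit is zero by Lemma \ref{lem:model}.

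\smallskip\noindent{\bf Step 3.} \emph{The rest is coercive.} Taylor's formula gives $\delta,\kappa>0$ such that
\begin{equation}\label{eq:coercive}
\re q_n\ge\kappa\varrho_n^{-2}\qquad\text{for }2\ell_n\le|y-y_0|\le2\delta,\quad y_0\in Z .
\end{equation}
Let $\theta\in C_c^\infty(-2,2)$ satisfy $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Consider the cutoffs
\[
1-\sum_{y_0\in Z}\theta\Big(\frac{y-y_0}\delta\Big)\qquad\text{and}\qquad\theta\Big(\frac{y-y_0}{2\ell_n}\Big),\quad y_0\in Z .
\]
The integrals of $q_n|\Psi_n|^2$ and of $\varrho_n^{-2}|\Psi_n|^2$ against them tend to $0$. For the first cutoff this follows from Step 1 and Lemma \ref{lem:si}. For the others it follows, after rescaling, from Step 2 and Lemma \ref{lem:si}. For small $\delta$ and large $n$, one minus the sum of the cutoffs is nonnegative and is supported where \eqref{eq:coercive} holds. The real part of \eqref{eq:energy} therefore gives $\|\Psi_n\|_1^2+\kappa\|\Psi_n/\varrho_n\|^2\to0$. This contradicts \eqref{eq:norm}.
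\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lap}]
Since $u''K$ is compact, the spectrum of $L$ outside $\Ran u$ consists of isolated eigenvalues. An eigenfunction $W$ gives a solution $KW$ of $\Lambda\Psi+q\Psi=0$, so there is no eigenvalue with $0<\im c<\ep_0$.

Let $\vartheta\in C_c^\infty(I)$ equal $1$ near the critical points, with $u''\ne0$ on its support. Then $\Psi=KW-\vartheta F/u''$ belongs to $H^1_0$, and
\[
\Lambda\Psi+q\Psi=\frac{(1-\vartheta)F}{u-c}-\Lambda\Big(\frac{\vartheta F}{u''}\Big).
\]
Lemmas \ref{lem:si} and \ref{lem:apriori} give $\|\Psi\|_1+\|\Psi/\varrho\|\le C\|F\|_1$, and the first bound follows.

Next, $|W(y_0)|=|u''(y_0)\Psi(y_0)|/d$, which is at most $Cd^{-1}\|F\|_1$. We have $\varrho\le Cd^{1/2}$ for $|y-y_0|\le d^{1/2}$. The Sobolev inequality on this interval gives $|\Psi(y_0)|\le Cd^{1/4}(\|\Psi'\|+\|\Psi/\varrho\|)$, which completes the second bound.
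\end{proof}

We record the consequences for the spectrum. By Proposition \ref{prop:lap}, conjugation and \eqref{eq:howard}, the discrete spectrum of $L$ is a finite subset of $\{|\im c|\ge\ep_0\}$. It is empty for large $\al$, because $\|u''K\|_{L^2\to L^2}\le C\al^{-2}$. Hence $P=P_\al$ and $Q=1-P$ are bounded uniformly in $\al$. The spectrum of $L$ on the range of $Q$ is real, so $e^{-itL}Qf$ is \emph{subexponential}: its $L^2$ norm is $O(e^{\ep t})$ for every $\ep>0$.

\section{Space-time estimate, damping and depletion}\label{sec:st}

\begin{proposition}\label{prop:st}
Let $v\in C^1([0,\infty);L^2)$ be subexponential, and let $(i\pa_t-L)v=F_1+F_2$. Then
\[
\|v\|_{L^\infty L^2}+\|v\|_{L^2\cH^{-1}}\le C\big(\|v(0)\|+\|F_1\|_{L^2\cH^1}+\|F_2\|_{L^1L^2}\big).
\]
\end{proposition}

No condition is imposed on $Pv$, or on the boundary values of $F_1$.

\begin{proof}
{\bf Step 1.} Fix $\ep\in(0,\ep_0)$, and put $c=\tau+i\ep$ and $R=(c-L)^{-1}$. Then
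\[
\check v(c)=R\big(iv(0)+\check F_1(c)+\check F_2(c)\big).
\]
Given $G\in L^2(\R;H^1_0)$, define $\eta\in H^1(\R;L^2)$ by $\check\eta(\tau)=R^*\check G(\tau)$. By duality, Proposition \ref{prop:lap} gives $\|R^*g\|_{-1}\le C\|g\|_1$ for $g\in H^1_0$. Hence $\|\eta\|_{L^2\cH^{-1}}\le C\|G\|_{L^2\cH^1}$. Moreover $\pa_t\eta=\ep\eta-i(L^*\eta+G)$, so
\[
\frac d{dt}\|\eta\|^2=2\ep\|\eta\|^2+2\im\ip{K(u''\eta)+G}{\eta}\ge-C\big(\|\eta\|_{-1}+\|G\|_1\big)\|\eta\|_{-1}.
\]
Integrating from $t$ to $+\infty$ gives $\|\eta\|_{L^\infty L^2}\le C\|G\|_{L^2\cH^1}$. By Plancherel's theorem,
\[
\int_0^\infty e^{-\ep t}\ip vG\,dt=\frac1{2\pi}\int_\R\ip{R\check F_1(c)}{\check G(\tau)}\,d\tau+i\ip{v(0)}{\eta(0)}+\int_0^\infty e^{-\ep t}\ip{F_2}\eta\,dt .
\]
We bound the first term by Proposition \ref{prop:lap}, take the supremum over $G$, and let $\ep\to0$. This proves the estimate in $L^2\cH^{-1}$.

\smallskip\noindent{\bf Step 2.} Now $(i\pa_t-u)v=F+F_2$, where $F=F_1+u''Kv$ is controlled in $L^2\cH^1$. Let $\chi$ be a cutoff equal to $1$ near $\pm1$, with $u'\ne0$ on its support. Since $(1-\chi)^2F\in H^1_0$,
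\[
\frac d{dt}\|(1-\chi)v\|^2\le C\|F\|_1\|v\|_{-1}+C\|F_2\|\,\|(1-\chi)v\|,
\]
which bounds $(1-\chi)v$ in $L^\infty L^2$.

For $\chi v$, fix $t$ and put $\Phi(\tau)=\int_0^te^{i\tau s}F(s)\,ds\in H^1$. Solving the equation for each $y$ gives
\[
|v(t,y)|\le|v(0,y)|+\int_0^t|F_2(s,y)|\,ds+\|\Phi(u(y))\|_{L^\infty}.
\]
The change of variable $\tau=u(y)$ and Plancherel's theorem give
\[
\int_I\chi^2\|\Phi(u(y))\|_{L^\infty}^2\,dy\le C\int_\R\|\Phi(\tau)\|_1^2\,d\tau\le C\|F\|_{L^2\cH^1}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $\om=e^{-itL}Qf$, Proposition \ref{prop:st} gives
\begin{equation}\label{eq:basic}
\|\om\|_{L^\infty L^2}+\|\psi\|_{L^2\cH^1}\le C\|f\| .
\end{equation}
Also $\|\pa_t\om\|_{-1}=\|L\om\|_{-1}\le C\|\om\|_{-1}$. Thus $\widehat V\in H^1_tL^2_y$ with the stated bound, and $\widehat V(t)\to0$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dep}]
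Let $m(t)=\om(t,y_0)$. The derivative of $e^{itu(y_0)}m$ has modulus $|u''(y_0)\psi(t,y_0)|$, which is bounded by \eqref{eq:basic}. So $|m|$ is Lipschitz. As in \cite{WZZ}, we use the pointwise bound on $W=(L-c)^{-1}f$. It shows that $\check m(c)=-iW(y_0)$ is bounded in $L^{5/4}$ on the lines $\im c=\ep$, uniformly as $\ep\to0$. By the Hausdorff--Young inequality, $m\in L^5(0,\infty)$. A Lipschitz function in $L^5$ tends to zero.
\end{proof}

\section{Decay of the velocity and scattering}\label{sec:decay}

From now on $u$ satisfies $(\mathrm S)$. Adding a constant to $u$ multiplies $e^{-itL}$ by a scalar phase, so we may assume $u(0)=0$. Put
\[
c_*=u(\pm1)>0,\qquad a=u/u',\qquad A=a\pa_y,\qquad \Gamma=A-t\pa_t .
\]
The functions $u/y^2$ and $u'/y$ are positive and $C^2$. Hence $|a|$ is comparable to $|y|$, and $a'=1-uu''/(u')^2\in C^2$, so that $a\in C^3$. With $r=|y|+1/\al$, we define
\[
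\|f\|_{Y_k}=\sum_{j\le k}\|y^j\pa_y^jf\|,\qquad \|f\|_X=\|f''\|+\|f'/r\|+\|f/r^2\| .
\]
The norm of $Y_k$ is equivalent to $\sum_{j\le k}\|A^jf\|$ for $k\le2$. Cutting off near $y=0$ shows that $H^2$ is dense in $Y_k$. Since $\|r^{-j}\|\le C\al^{j-1/2}$ for $j=1,2$,
\begin{equation}\label{eq:weights}
\|f\|_X\le C\al^{3/2}\|f\|_{H^2},\qquad \|f'\|+\|f/r\|\le C\min\big(\al^{1/2}\|f\|_{H^1},\|f\|_1\big).
\end{equation}
We also have $\|Pf\|_{H^2}\le C\|f\|$. Indeed, in the contour integral of
\[
(c-L)^{-1}=(c-u)^{-1}+(c-u)^{-1}u''K(c-L)^{-1}
\]
the first term drops out, and $P=0$ for large $\al$. So $Q$ is uniformly bounded on $H^2$ and on $Y_k$.

The following estimates are proved in Section \ref{sec:vf}.

\begin{proposition}\label{prop:vf}
Let $f\in H^2$, $\om=e^{-itL}Qf$ and $\om^\flat=(L-c_*)\om$. Then for $t\ge0$,
\[
\|\Gamma\om(t)\|\le C\|f\|_{Y_1},\qquad \sum_{j\le2}\|\Gamma^j\om^\flat(t)\|\le C\|f\|_{Y_2}.
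\]
\end{proposition}

\subsection{Division at the ends of the spectrum}

\begin{lemma}\label{lem:div}
Let $c\in\{0,c_*\}$ and $h\in L^2$. There is $\eta$ such that
\[
(L^*-c)\eta=Kh,\qquad \|\eta\|+\|y\eta'\|+\|(u-c)\eta''\|\le C\|h\| .
\]
\end{lemma}

\begin{proof}
Let $w=u-c$. Consider the Hilbert space of functions that are locally $H^1$ on $\{y\in[-1,1]:w\ne0\}$, with the norm $(\|w\eta'\|^2+\al^2\|w\eta\|^2)^{1/2}$. If $c=0$, impose $\eta(\pm1)=0$. The Riesz theorem gives a solution of
\[
-(w^2\eta')'+\al^2w^2\eta=wh,\qquad \al^2\|w\eta\|\le\|h\| .
\]
Thus $(w^2\eta')'=wk$, where $k=\al^2w\eta-h$ and $\|k\|\le2\|h\|$.

On each of $[-1,0]$ and $[0,1]$, the function $|w|$ is monotone and vanishes at one endpoint $y_*$. The limit of $w^2\eta'$ at $y_*$ is zero, because $w\eta'\in L^2$ and $1/w\notin L^2$. Therefore $|w\eta'|\le\big|\int_{y_*}^y|k|\big|$. Since $|u'|\le C|w|/|y-y_*|$, Hardy's inequality gives
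\[
\|y\eta'\|\le C\|u'\eta'\|\le C\|k\| .
\]
Then $w\eta''=k-2u'\eta'$ is controlled in $L^2$. Hardy's inequality also gives $\|\eta\|\le C(\|y\eta'\|+\|w\eta\|)$.

These bounds imply $w\eta\in H^2\cap H^1_0(I)$; for $c=0$, both $w\eta$ and $(w\eta)'$ vanish at $0\pm$. Finally $\Lambda(w\eta)+u''\eta=\al^2w\eta-k=h$, and we apply $K$.
\end{proof}

\begin{lemma}\label{lem:div2}
Every $f\in H^2$ can be written as $f=Lf_0$ with $\|f_0\|_{Y_2}\le C\|f\|_X$.
\end{lemma}

\begin{proof}
Let $\theta\in C_c^\infty(I)$ equal $1$ near $0$, with $u''>0$ on an interval around $0$ that contains its support. Put $\theta_\al(y)=\theta(\al y)$ and
\[
f_1=(1-\theta_\al)f/u,\qquad g=\theta_\al f/u''-Kf_1\in H^2\cap H^1_0 .
\]
Then $f=Lf_1+u''g$. The weight $r$ is comparable to $|y|$ on the support of $1-\theta_\al$, and to $1/\al$ on the support of $\theta_\al$. Hence $\|f_1\|_{Y_2}+\|\Lambda g\|\le C\|f\|_X$. Lemma \ref{lem:div} gives $g=L^*\eta$ with $\|\eta\|_{Y_2}\le C\|\Lambda g\|$. Since $u''L^*=Lu''$, we can take $f_0=f_1+u''\eta$.
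\end{proof}

\subsection{Decay estimates}

We use Heinz's inequality \cite{Heinz,Kato2} in the following form. Let $B_1,B_2\ge0$ be self-adjoint, and let $\|M\|\le m_0$. If $M$ maps $D(B_1)$ into $D(B_2)$ and $\|B_2Mf\|\le m_1\|B_1f\|$ there, then
\begin{equation}\label{eq:heinz}
\|B_2^{1/2}Mf\|\le\sqrt{m_0m_1}\,\|B_1^{1/2}f\|\qquad\text{for }f\in D(B_1^{1/2}).
\end{equation}
We take $B_1=B=-\pa_y^2+3r^{-2}$ with Neumann conditions, so that $\|B^{1/2}f\|^2=\|f'\|^2+3\|f/r\|^2$ on $H^1$. Integration by parts gives $\re\ip{Bf}{r^{-2}f}\ge\frac12\|f'/r\|^2+\|f/r^2\|^2$. Consequently
\begin{equation}\label{eq:B}
\|f\|_X\le C\|Bf\|\qquad\text{for }f\in D(B).
\end{equation}

\begin{proposition}\label{prop:decay}
For $t>0$,
\[
\|Ke^{-itL}Qf\|\le Ct^{-2}\|f\|_X,\qquad \|e^{-itL}Qf\|_{-1}\le Ct^{-1}\big(\|f'\|+\|f/r\|\big).
\]
\end{proposition}

\begin{proof}
The second bound follows from the first, \eqref{eq:basic}, \eqref{eq:B} and \eqref{eq:heinz} with $B_2=K$. For the first, by Lemma \ref{lem:div2} and density, it suffices to prove
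\begin{equation}\label{eq:goal}
t^2|\ip{L\om}{Kh}|\le C\|f_0\|_{Y_2}\|h\|,\qquad \om=e^{-itL}Qf_0,\quad f_0\in H^2,\quad h\in L^2 .
\end{equation}
Normalize $\|f_0\|_{Y_2}=\|h\|=1$. Let $\eta_0$ and $\eta_*$ be given by Lemma \ref{lem:div} for $c=0$ and $c=c_*$, and put $\eta=(\eta_*-\eta_0)/c_*$. Then
\[
L^*(L^*-c_*)\eta=Kh,\qquad \|\eta\|+\|y\eta'\|+\|y^2(1-y^2)\eta''\|\le C .
\]
Therefore $\ip{L\om}{Kh}=\ip{L^2\om^\flat}\eta=-\ip{\pa_t^2\om^\flat}\eta$. Since $t\pa_t=A-\Gamma$,
\[
t^2\pa_t^2\om^\flat=(\Gamma^2+\Gamma)\om^\flat-A(2\Gamma+1-A)\om^\flat .
\]
The function $\om^\flat=(u-c_*)\om+u''\psi$ vanishes at $y=\pm1$, so $\Gamma\om^\flat=A\om^\flat$ there. Two integrations by parts give
\begin{align*}
t^2\ip{\pa_t^2\om^\flat}\eta={}&\ip{(\Gamma^2+\Gamma)\om^\flat}\eta+\ip{(2\Gamma+1)\om^\flat}{(a\eta)'}\\
&+\ip{\om^\flat}{(a(a\eta)')'}-\big[a^2\,\pa_y\om^\flat\,\overline\eta\big]_{-1}^1 .
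\end{align*}
No term arises at $y=0$, where $a\eta$ and $a(a\eta)'$ vanish. The second integration by parts has no boundary term, since $\om^\flat=O(1-y^2)$ and $(a\eta)'\in L^2$.

The first two terms are bounded by Proposition \ref{prop:vf}. For the third, $\|(1-y^2)(a(a\eta)')'\|\le C$, while Hardy's inequality and \eqref{eq:basic} give
\[
\|\om^\flat/(1-y^2)\|\le C(\|\om\|+\|\psi'\|)\le C .
\]
At the walls, $\pa_y\om^\flat=u'\om+u''\psi'$. There $|\om(t,\pm1)|=|Qf_0(\pm1)|\le C$, because $\psi(t,\pm1)=0$. Also $|\psi'(t,\pm1)|\le C\|\om\|\le C$ and $|\eta(\pm1)|\le C$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 1 and 2]
Return to the original time, and let $f=\widehat\om_0(\al,\cdot)$. For $t\le1$, \eqref{eq:basic} gives $\|\widehat V\|\le C\al^{-1}\|f\|$. For $t\ge1$, Proposition \ref{prop:decay} and \eqref{eq:weights} give
\[
\|\widehat V\|\le\frac{C\al^{1/2}}{\al t}\|f\|_{H^1},\qquad \|\widehat V^2\|\le\frac{C\al\cdot\al^{3/2}}{(\al t)^2}\|f\|_{H^2}.
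\]
Square and sum over $\al$.
\end{proof}

\subsection{Scattering}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
We work in the rescaled time again. For $f\in H^2$, the derivative $\pa_t(e^{itu}\om)=-ie^{itu}u''\psi$ is in $L^1L^2$ by Proposition \ref{prop:decay}. By \eqref{eq:basic} and density, the limit
\[
\cW f=\lim_{t\to+\infty}e^{itu}e^{-itL}Qf
\]
exists in $L^2$ for every $f\in L^2$, and $\|\cW f\|\le C\|f\|$. Dominated convergence in the sum over $\al$ gives the convergence in $H^s_xL^2_y$. By \eqref{eq:weights}, the remaining assertions follow from
\begin{equation}\label{eq:WH1}
\|\cW f\|_{H^1}\le C\big(\|f'\|+\|f/r\|\big).
\end{equation}

Since $\psi(t)\to0$, we have $\cW L=u\cW$. We claim that
\begin{equation}\label{eq:WY}
\|\cW f\|_{Y_1}\le C\|f\|_{Y_1},\qquad \|(u-c_*)\cW f\|_{Y_2}\le C\|f\|_{Y_2}.
\end{equation}
By density we may take $f\in H^2$. Let $v=e^{itu}\om$ with $k=1$, or $v=e^{itu}\om^\flat$ with $k=1,2$. The field $\Gamma$ commutes with $e^{itu}$, so Proposition \ref{prop:vf} bounds $\Gamma^kv$. Moreover $A-\Gamma=t\pa_t$ and $A^2-\Gamma^2=t\pa_t(A+\Gamma)$. Hence, for $\varphi\in C_c^\infty(I)$,
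\[
\ip{A^kv}\varphi=\ip{\Gamma^kv}\varphi+t\pa_tb(t)
\]
with a bounded function $b$. Average over $1\le t\le N$ with respect to $dt/t$, and let $N\to\infty$. The last term disappears, and $\|A^kv(\infty)\|\le\sup_t\|\Gamma^kv\|$. This proves \eqref{eq:WY}.

Let $M=(u-c_*)\cW$. If $f=Lf_0$ as in Lemma \ref{lem:div2}, then $Mf=uMf_0$. Multiplication by $u$ maps $Y_2$ into $H^2$, so $\|Mf\|_{H^2}\le C\|f\|_X$. Also $Mf(\pm1)=0$. Now \eqref{eq:B} and \eqref{eq:heinz}, with $B_2=-\pa_y^2$ under Dirichlet conditions, give $\|Mf\|_{H^1}\le C\|B^{1/2}f\|$. This proves \eqref{eq:WH1} on $|y|\le\frac12$. On $|y|\ge\frac12$ it follows from the first bound in \eqref{eq:WY}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loss}]
Take $f=1$, and $\al$ so large that $P=0$. By \eqref{eq:basic}, \eqref{eq:weights} and Proposition \ref{prop:decay},
\[
\|\cW1-1\|\le C\int_0^\infty\|\psi\|\,dt\le C\int_0^\infty\min\big(\al^{-2},\al^{-1/2}t^{-1},\al^{3/2}t^{-2}\big)\,dt\le C\al^{-1/2}\log\al .
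\]
Write $1=Lf_0$ as in Lemma \ref{lem:div2}. The function $\cW1=u\cW f_0$ is continuous and $\cW f_0\in L^2$, so $\cW1$ vanishes at $y=0$. Therefore
\[
1\le\|\cW1-1\|_{L^\infty}^2\le C\|\cW1-1\|\,\|\cW1-1\|_{H^1},
\]
and $\|\cW1\|_{H^1}\ge C^{-1}\al^{1/2}/\log\al$ for large $\al$. For large $n_0$, the datum
\[
\om_0=\sum_{n\ge n_0}n^{-1}2^{-n/2}\cos(2^nx)\in H^{1/2}_x
\]
is admissible, and $\|\om_\infty\|_{H^\sigma_xH^1_y}^2\ge C^{-1}\sum_{n\ge n_0}2^{2n\sigma}n^{-4}=\infty$ for every $\sigma>0$.
\end{proof}

\section{Estimates for the scaling vector field}\label{sec:vf}

It remains to prove Proposition \ref{prop:vf}. Nothing from Section \ref{sec:decay} after its statement is used here. Let $f\in H^2$ with $Pf=0$, and let $\om=e^{-itL}f$. The operator $L$ is bounded on $H^2$, so $\om\in C^\infty(\R;H^2)$ and $\psi\in C^\infty(\R;H^4)$. By \eqref{eq:basic} and the formula
\[
\om(t)=e^{-itu}f-i\int_0^te^{-i(t-s)u}u''\psi(s)\,ds,
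\]
the norm $\|\om(t)\|_{H^2}$ grows at most polynomially. Thus $\Gamma\om$ and $\Gamma^2\om$ are subexponential. Put
\[
N_k(\om)=\sum_{j\le k}\big(\|\Gamma^j\om\|_{L^\infty L^2}+\|\Gamma^j\om\|_{L^2\cH^{-1}}+\|\Gamma^j\psi\|_{L^2\cH^1}\big).
\]
By \eqref{eq:basic}, $N_0(\om)\le C\|f\|$.

The functions $\gamma_\pm=\sinh(\al(1\pm y))/\sinh2\al$ solve $\Lambda\gamma_\pm=0$ and satisfy
\begin{equation}\label{eq:gamma}
|\gamma_\pm|+\al^{-1}|\gamma_\pm'|\le Ce^{-\al(1-|y|)},\qquad \psi'(\pm1)=\mp\ip\om{\gamma_\pm}.
\end{equation}
For $\phi\in H^2$ we have $\phi=K\Lambda\phi+\sum_\pm\phi(\pm1)\gamma_\pm$. Hence
\begin{equation}\label{eq:ell}
\|\phi\|_1\le\|\Lambda\phi\|_{-1}+C\al^{1/2}\sum_\pm|\phi(\pm1)| .
\end{equation}

\subsection{Commutation}

\begin{lemma}\label{lem:comm}
For $k=1,2$,
\[
N_k(\om)\le C\Big(\|f\|_{Y_k}+N_{k-1}(\om)+\al^{1/2}\sum_\pm\|\Gamma^k\psi(\cdot,\pm1)\|_{L^2_t}\Big).
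\]
\end{lemma}

\begin{proof}
The commutators $E_1=[\Lambda,A]=-2a'\pa_y^2-a''\pa_y$ and $E_2=[E_1,A]$ have the form $p_2\pa_y^2+p_1\pa_y$, with $p_2\in C^1$ and $p_1\in C^0$ independent of $\al$. So $\|E_j\phi\|_{-1}\le C\|\phi'\|$. We have
\[
\Lambda\Gamma\psi=\Gamma\om+E_1\psi,\qquad \Lambda\Gamma^2\psi=\Gamma^2\om+2E_1\Gamma\psi-E_2\psi .
\]
By \eqref{eq:ell},
\begin{equation}\label{eq:diff}
\|\Gamma^k\psi-K\Gamma^k\om\|_1\le C\sum_{j<k}\|\Gamma^j\psi\|_1+C\al^{1/2}\sum_\pm|\Gamma^k\psi(\pm1)| .
\end{equation}

Since $au'=u$, we have $(i\pa_t-u)\Gamma=(\Gamma-1)(i\pa_t-u)$. Therefore
\[
(i\pa_t-u)\Gamma^k\om=(\Gamma-1)^k(u''\psi)=u''\Gamma^k\psi+\sum_{j<k}m_{kj}\Gamma^j\psi+\delta_{k2}\,a^2u''''\psi,
\]
with coefficients $m_{kj}\in C^1$. In other words,
\[
(i\pa_t-L)\Gamma^k\om=F+\delta_{k2}\,a^2u''''\psi,
\]
where $\|F\|_1$ is bounded by a constant times the right side of \eqref{eq:diff}. For $k=1$ the lemma now follows from Proposition \ref{prop:st} and \eqref{eq:diff}.

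For $k=2$ the coefficient $a^2u''''$ is merely continuous, and we remove it by a change of unknown. The function $m=a^2u''''/u$ is bounded, and $v=\Gamma^2\om+m\psi$ solves
\[
(i\pa_t-L)v=\big(F-u''K(m\psi)\big)+im\,\pa_t\psi .
\]
Here $\|u''K(m\psi)\|_1\le C\|\psi\|$. Since $\|\pa_t\psi\|\le C\|\psi\|_1$ and $t\pa_t\psi=A\psi-\Gamma\psi$,
\[
\|\pa_t\psi\|_{L^1L^2}\le C\|(1+t)\pa_t\psi\|_{L^2L^2}\le CN_1(\om).
\]
Apply Proposition \ref{prop:st} to $v$. The correction $m\psi$ is bounded by $CN_0(\om)$ in $L^\infty L^2$ and in $L^2\cH^{-1}$, and \eqref{eq:diff} finishes the proof.
\end{proof}

\subsection{The boundary terms}

Fix a smooth $\chi$ with $\chi=0$ for $|y|\le\frac12$ and $\chi=1$ for $|y|\ge\frac34$. For $g\in H^1$ put
\[
[g]=\al^{-1}\|g\|_1+\|(1-\chi)g\|_1 .
\]
Then $[g]\le C\al^{-1/2}$ in each of the following two cases:
\begin{equation}\label{eq:cases}
|g|+\al^{-1}|g'|\le Ce^{-\al(1-|y|)/2},\qquad\text{or}\qquad\|g\|_1\le C\al^{-1/2}.
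\end{equation}

\begin{lemma}\label{lem:trace}
For every $g\in H^1$, we have $\|\ip\om g\|_{L^2_t}\le C[g]\,\|f\|_{Y_1}$.
\end{lemma}

\begin{proof}
Since $(1-\chi)g\in H^1_0$, its contribution is bounded by \eqref{eq:basic}. For the rest, when $\im c>0$,
\[
\ip{\check\om(c)}{\chi g}=\int_I\frac{if\chi\overline g}{c-u}\,dy+\int_I\frac{u''\check\psi(c)\chi\overline g}{c-u}\,dy .
\]
The first term is the transform of $\int e^{-itu}f\chi\overline g\,dy$. By Plancherel's theorem in the variable $u(y)$, this function has $L^2_t$ norm at most $C\|\chi f\|_{L^\infty}\|g\|\le C\al^{-1}\|g\|_1\|f\|_{Y_1}$. By Lemma \ref{lem:si}, applied on $[-1,-\frac12]$ and $[\frac12,1]$, the second term is at most $C\al^{-1}\|g\|_1\|\check\psi(c)\|_1$. Use Plancherel's theorem on the line $\im c=\ep$ together with \eqref{eq:basic}, and let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vf}]
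Replacing $f$ by $Qf$, we may assume $Pf=0$.

\smallskip\noindent{\bf Step 1.} At the walls, $\Gamma\psi=a\psi'=\mp a\ip\om{\gamma_\pm}$, and $[\gamma_\pm]\le C\al^{-1/2}$. Lemmas \ref{lem:comm} and \ref{lem:trace} give
\begin{equation}\label{eq:N1}
N_1(\om)\le C\|f\|_{Y_1}.
\end{equation}

\smallskip\noindent{\bf Step 2.} The function $\om^\flat$ is the solution with datum $f^\flat=(L-c_*)f$, and $\|f^\flat\|_{Y_2}\le C\|f\|_{Y_2}$. Let $\psi^\flat=K\om^\flat$. In view of Lemma \ref{lem:comm} and of \eqref{eq:N1} for $\om^\flat$, it suffices to prove
\begin{equation}\label{eq:last}
\|\Gamma^2\psi^\flat(\cdot,\pm1)\|_{L^2_t}\le C\al^{-1/2}\|f\|_{Y_1}.
\end{equation}
At the walls $\psi^\flat=\om^\flat=0$, hence also $\pa_y^2\psi^\flat=0$. By \eqref{eq:gamma},
\[
\Gamma^2\psi^\flat(t,\pm1)=a(a'-2t\pa_t)\pa_y\psi^\flat(t,\pm1)=\mp a(a'-2t\pa_t)\ip\om{g_\pm},
\]
where $a$ and $a'$ are evaluated at $\pm1$, and
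\[
g_\pm=(L^*-c_*)\gamma_\pm=(u-c_*)\gamma_\pm+K(u''\gamma_\pm).
\]
The factor $L-c_*$ has made the test function vanish at the walls: $g_\pm\in H^1_0$, and $\|g_\pm\|_1\le C\al^{-1/2}$ by \eqref{eq:gamma}. Since $t\pa_t=A-\Gamma$,
\[
t\pa_t\ip\om{g_\pm}=-\ip\om{(ag_\pm)'}-\ip{\Gamma\om}{g_\pm}.
\]
By \eqref{eq:N1}, both $\ip\om{g_\pm}$ and $\ip{\Gamma\om}{g_\pm}$ have $L^2_t$ norm at most $C\al^{-1/2}\|f\|_{Y_1}$.

It remains to treat $(ag_\pm)'$. Since $|u-c_*|\le C(1-|y|)$, the part $(a(u-c_*)\gamma_\pm)'$ falls under the first case of \eqref{eq:cases}. The part $(aK(u''\gamma_\pm))'$ falls under the second, because $\|\gamma_\pm\|\le C\al^{-1/2}$. Lemma \ref{lem:trace} now gives \eqref{eq:last}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMas} J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. IH\'ES 122 (2015), 195--300.

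\bibitem{BCJ} R. Beekie, S. Chen and H. Jia, \emph{Optimal linear inviscid damping and vorticity depletion for non-monotonic shear flows}, arXiv:2610.08912.

\bibitem{BG} D. Bian and E. Grenier, \emph{Asymptotic behavior of solutions of the linearized Euler equations near a shear layer}, arXiv:2403.13549.

\bibitem{BM} F. Bouchet and H. Morita, \emph{Large time behavior and asymptotic stability of the 2D Euler and linearized Euler equations}, Physica D 239 (2010), 948--966.

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential}, J. Funct. Anal. 203 (2003), 519--549.

\bibitem{Case} K. M. Case, \emph{Stability of inviscid plane Couette flow}, Phys. Fluids 3 (1960), 143--148.

\bibitem{CJWZ} Q. Chen, H. Jia, D. Wei and Z. Zhang, \emph{Asymptotic stability of the Kolmogorov flow at high Reynolds numbers}, arXiv:2510.13181.

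\bibitem{GNRS} E. Grenier, T. Nguyen, F. Rousset and A. Soffer, \emph{Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method}, J. Funct. Anal. 278 (2020), 108339.

\bibitem{Heinz} E. Heinz, \emph{Beitr\"age zur St\"orungstheorie der Spektralzerlegung}, Math. Ann. 123 (1951), 415--438.

\bibitem{How} L. N. Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. 10 (1961), 509--512.

\bibitem{IIJ} A. D. Ionescu, S. Iyer and H. Jia, \emph{On the stability of shear flows in bounded channels, II: non-monotonic shear flows}, Vietnam J. Math. 52 (2024), 851--882.

\bibitem{JMP} A. Jensen, \'E. Mourre and P. Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.

\bibitem{Jia} H. Jia, \emph{Linear inviscid damping near monotone shear flows}, SIAM J. Math. Anal. 52 (2020), 623--652.

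\bibitem{Kato2} T. Kato, \emph{A generalization of the Heinz inequality}, Proc. Japan Acad. 37 (1961), 305--308.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{Kl} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. 38 (1985), 321--332.

\bibitem{Orr} W. M'F. Orr, \emph{The stability or instability of the steady motions of a perfect liquid and of a viscous liquid}, Proc. Roy. Irish Acad. A 27 (1907), 9--68.

\bibitem{WZZ1} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping for a class of monotone shear flow in Sobolev spaces}, Comm. Pure Appl. Math. 71 (2018), 617--687.

\bibitem{WZZ} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping and vorticity depletion for shear flows}, Ann. PDE 5 (2019), Paper No. 3. Statements and numbering are quoted from arXiv:1704.00428.

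\bibitem{WZZhu} D. Wei, Z. Zhang and H. Zhu, \emph{Linear inviscid damping for the $\beta$-plane equation}, Comm. Math. Phys. 375 (2020), 127--174.

\bibitem{Zill} C. Zillinger, \emph{Linear inviscid damping for monotone shear flows}, Trans. Amer. Math. Soc. 369 (2017), 8799--8855.

\end{thebibliography}

\end{document}
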